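\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability of Non-Linearly Interacting Ghost Dark Energy
in Brans-Dicke Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the future evolution and the linear stability of
non-linearly interacting ghost dark energy in flat Brans-Dicke cosmology. The
usual power law for the scalar field is replaced by its equation of motion. For
a general class of interactions, every expanding solution approaches a power law
expansion whose exponent is independent of the interaction, and which
accelerates exactly when $\omega>6/5$. The squared sound speed $v_s^2$ always
ends up negative. For $Q=3Hb^2\rho_D^\alpha\rho^{1-\alpha}$ and large $\omega$,
a matter era is followed by a period with $v_s^2>0$ if and only if $\alpha>2$,
and we find its length. We then impose $\rho_D\propto H$ with the local
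expansion rate and treat the full linearized field equations. We prove that
there is no gradient instability. For $\omega>6/5$ and a non-degenerate
attractor, the perturbations decay exponentially, uniformly in the wave number.
In this form the model is linearly stable on all scales and for the whole
future, whatever the sign of $v_s^2$.
\end{abstract}

\maketitle

\section{Introduction}

Ghost dark energy (GDE) attributes the cosmic acceleration to a vacuum energy
$\rho_D=\lambda H$, with $\lambda\sim\Lambda_{\rm QCD}^3$, left by the Veneziano
ghost in an expanding spacetime \cite{urban,ohta}. Its stability has been in
doubt from the start. Cai et al.\ found a negative squared sound speed, and
remarked that the question should be decided with the linearized field equations
\cite{cai}. A linear interaction with dark matter does not change the sign
\cite{instab}. The sign of $v_s^2$ is still used as the stability test for GDE
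\cite{kaniadakis}.

Non-linear interactions, of the type studied in \cite{arevalo}, do better in this
test. Ebrahimi and Golchin \cite{EG} considered
\begin{equation}\label{family}
Q=3Hb^2\rho_D^\alpha\rho_m^\beta\rho^{1-\alpha-\beta},\qquad \rho=\rho_D+\rho_m,
\end{equation}
in Brans-Dicke (BD) theory \cite{BD}. Their plots show $v_s^2<0$ for
$(\alpha,\beta)=(2,0)$, and a finite period with $v_s^2>0$ for
$(\alpha,\beta)=(3,0)$ and $b\geq0.5$. They also computed the statefinder pair
\cite{sahni}. In Einstein gravity the phase space was studied in \cite{golchin},
and it was found in \cite{obs} that the second coupling allows $v_s^2>0$ at late
times. Covariant perturbation theory was explicitly left aside there.

The BD analyses \cite{EG,ES} assume that the scalar field is a power of the scale
factor. For holographic dark energy, Yadav pointed out that the scalar wave
equation restricts this assumption \cite{yadav}. We avoid it by a phase plane
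method, as was done for barotropic fluids in \cite{holden}.

To perturb the model one must say what $H$ means in an inhomogeneous universe. We
take one third of the expansion of the total fluid. This prescription is not
ours. Gavela et al.\ used it for couplings proportional to $H$ \cite{gavela}, and
Zimdahl et al.\ used it for a decaying vacuum with $p_D=-\rho_D\propto H$ in
Einstein gravity \cite{zimdahl}. It is also known that $\dot p/\dot\rho$ need not
govern the perturbations; see \cite{vcdm} for a recent example with a Hubble
dependent density in another theory of gravity.

Our main result is that, with this prescription, interacting GDE in BD theory is
linearly stable on all scales and for the whole future. For a universe which
starts in a matter era this holds for all $\omega>6/5$, all $\alpha>0$, all real
$\beta$, and every $b^2$ with at most one exception. As far as we know, it is the
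first stability proof for this model. We also show that the sign test can never
give such a result, and we explain the difference between the two couplings of
\cite{EG}.

The plan is as follows. Section \ref{back} gives the global background dynamics
and section \ref{sound} treats $v_s^2$. Stability is proved in section
\ref{pert}. Section \ref{sf} gives the limit of the statefinder pair, and section
\ref{sum} concludes.

\section{Ghost dark energy in BD theory with a dynamical scalar field}\label{back}

We take $\omega>0$, put $\kappa=2\omega+3$, and write the field equations as
\begin{equation}\label{field}
\Phi R_{\mu\nu}=T_{\mu\nu}-\frac{\omega+1}{\kappa}Tg_{\mu\nu}
+\frac{\omega}{\Phi}\nabla_\mu\Phi\nabla_\nu\Phi+\nabla_\mu\nabla_\nu\Phi,
\qquad \Box\Phi=\frac{T}{\kappa}.
\end{equation}
The field $\phi$ in the cosmological equations of \cite{EG} is given by
$\Phi=\phi^2/4\omega$. In a flat FRW universe, with $\chi=\dot\Phi/\Phi$,
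\begin{align}
\frac{\rho}{3\Phi}&=H^2+H\chi-\frac{\omega}{6}\chi^2,\label{fried}\\
\dot H&=-H^2+H\chi-\frac{\omega}{3}\chi^2
-\frac{(\omega+3)\rho+3\omega p}{3\kappa\Phi},\label{ray}\\
\dot\chi&=-\chi^2-3H\chi+\frac{\rho-3p}{\kappa\Phi},\label{kg}\\
\dot\rho&=-3H(\rho+p),\qquad \dot\rho_m=-3H\rho_m+Q,\qquad
\rho=\rho_m+\lambda H.\label{cons}
\end{align}
A solution is called expanding if $H,\Phi,\rho_m>0$. We consider
\begin{equation}
Q=3H\rho f(x),\qquad x=\rho_D/\rho\in(0,1),
\end{equation}
so that (\ref{family}) corresponds to $f=b^2x^\alpha(1-x)^\beta$.

A prime denotes the derivative with respect to $N=\ln a$. Define
\begin{equation}
u=\frac{\chi}{H},\qquad h=-\frac{H'}{H}=1+q,\qquad
n=-\frac{\rho'}{\rho}=3(1+w_{\rm eff}),\qquad g=1-x-f .
\end{equation}
We replace $u$ by a variable $y$ through
\begin{equation}
u=2(d-\sigma y),\qquad d=\frac{3}{2\omega},\qquad \sigma=\sqrt{d(1+d)} .
\end{equation}
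Then (\ref{fried}) reads $\rho=3\Phi H^2\gamma$, where
$\gamma=1+u-\omega u^2/6=(1+d)(1-y^2)$. Hence $|y|<1$.
Equations (\ref{ray}) and (\ref{kg}) become
\begin{align}
h&=A+\tfrac12(1-y^2)n, & A&\equiv d-2\sigma y+(3+d)y^2,\label{heq}\\
y'&=(1-y^2)P, & P&\equiv\sigma-cy,\qquad c\equiv3+d-\tfrac12n.\label{yeq}
\end{align}
From (\ref{cons}) we get $n=xh+3g$ and $X\equiv x'/x=n-h$. With
$D=2-x(1-y^2)$ this gives
\begin{equation}\label{xeq}
n=\frac{6g+2xA}{D},\qquad X=\frac{3g(1+y^2)-2(1-x)A}{D}.
\end{equation}
Equations (\ref{yeq}) and (\ref{xeq}) form a closed planar system, so no ansatz
is needed. Indeed $\phi\propto a^\varepsilon$ means that $u=2\varepsilon$ is
constant. Then $P=0$, which forces $n$ and $q$ to be constant. An exact power law
therefore excludes a transition from deceleration to acceleration.

Let $y_*\in(0,1)$ be the positive root of
\begin{equation}
B(y)=\sigma y^2+3y-\sigma=\sigma(y-y_*)(y+1/y_*).
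\end{equation}
The corresponding value of $u$ is the smaller root of
$\omega u^2-6(\omega+1)u+12=0$,
\begin{equation}\label{ustar}
u_*=\frac{3(\omega+1)-\sqrt{9\omega^2+6\omega+9}}{\omega}.
\end{equation}
Evaluating this quadratic at $0$, $2$, $2/\omega$ and $1$ shows that
$0<u_*<\min(2,2/\omega)$, and that $u_*<1$ exactly when $\omega>6/5$. We have
$\sigma/y_*=3+d-u_*/2$, and comparison of coefficients gives
\begin{equation}\label{square}
2A=u_*(1+y^2)+\frac{2\sigma}{y_*}(y-y_*)^2 .
\end{equation}
Therefore
\begin{equation}\label{XJ}
DX=3(1+y^2)J(x)-\frac{2\sigma}{y_*}(1-x)(y-y_*)^2,\qquad
J\equiv\Big(1-\frac{u_*}{3}\Big)(1-x)-f .
\end{equation}
Eliminating $n$ between $P$ and $X=\frac12(1+y^2)n-A$, we find
$(1+y^2)P=yX-B$. In terms of $V=3y/[\sigma(1-y^2)]$, which equals $1$ at $y_*$,
this identity is
\begin{equation}\label{Veq}
V'=XV-3(V-1),\qquad\text{or}\qquad (V/x)'=-3V/x+3/x .
\end{equation}

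We call $f$ \emph{admissible} if
(i) $f\geq0$ is $C^1$ on $(0,1)$;
(ii) $\limsup_{x\to0}f<1-u_*/3$; and
(iii) either $f$ is $C^1$ up to $x=1$, or $J<0$ near $x=1$.
Every coupling (\ref{family}) with $\alpha>0$ is admissible. So are those with
$\alpha=0$ and $b^2<1-u_*/3$. From now on $f$ is admissible.

Consider any expanding solution. Since $X\leq6(1-x)$ and $X$ is bounded near
$x=0$, the variable $x$ cannot reach $0$ or $1$ at a finite $N$. By (\ref{Veq}),
$V$ stays finite and eventually becomes positive. The solution thus exists for
all later $N$. At a zero of $X$ we have $P=-B/(1+y^2)$. Using
$\partial_y[A/(1+y^2)]=2B/(1+y^2)^2$ we obtain
\begin{equation}\label{turn}
X'\big|_{X=0}=\frac{4(1-x)(1-y^2)B^2}{D(1+y^2)^2},
\end{equation}
which is positive unless the solution is a fixed point. Hence $x$ is eventually
monotonic and has a limit $x_*$.

Suppose that $x_*=0$. Then eventually $J>0$ and $y>0$. Since $D\geq2(1-x)$ and
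$(y+1/y_*)^2\geq4y/y_*$,
\begin{equation}
X\geq-\frac{\sigma}{y_*}(y-y_*)^2,\qquad
\frac{3(V-1)^2}{V}=\frac{B^2}{\sigma y(1-y^2)}\geq\frac{4\sigma}{y_*}(y-y_*)^2 .
\end{equation}
The function $L=\ln V+1/V-\ln x$ therefore satisfies
$L'=-X/V-3(V-1)^2/V^2\leq0$. This contradicts $L\geq1-\ln x\to\infty$.

So $x_*>0$, and the second form of (\ref{Veq}) gives $V\to1$, that is $y\to y_*$.
If $x_*=1$, then $x$ eventually increases, so $J>0$ near $1$ and $f$ is $C^1$ up
to $1$ by (iii). In every case $X$ converges, and its limit must be zero.
Equations (\ref{square}) and (\ref{XJ}) now give the following.

\medskip\noindent\textbf{Result 1.} \emph{For $\omega>0$ and any admissible
interaction, every expanding solution satisfies}
\begin{equation}\label{limit}
x\to x_*\in(0,1],\qquad J(x_*)=0,\qquad u,\ h,\ n\to u_* .
\end{equation}
\emph{In particular $Ht\to1/u_*$, and there is no big rip. The limit of $q$ is
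negative if and only if $\omega>6/5$.}
\medskip

Since $3\Phi Hx\gamma=\lambda$, the gravitational coupling $1/\Phi$ decays as
$1/t$. By (\ref{XJ}) and (\ref{Veq}), the eigenvalues of the planar system at
$(x_*,y_*)$ are $-3$ and $-\mu$, where
\begin{equation}\label{mu}
\mu=\frac{3x_*(1+y_*^2)}{D_*}\,\tau,\qquad
\tau=-J_x(x_*)=1-\frac{u_*}{3}+f_x(x_*).
\end{equation}
We speak of a \emph{non-degenerate attractor} when $\tau>0$.

Finally we single out the solution which starts in a matter era. Take
(\ref{family}) with $\alpha>0$. The dust solution of \cite{BD} is the fixed point
$x=0$, $y=y_M=\sigma/(d+3/2)$, at which $n=3$, $u=1/(\omega+1)$ and
$X=(3\omega+2)/(2\omega+2)>0$. In the coordinates $(x^{\min(\alpha,1)},y)$ the
system is $C^1$ and this point is a hyperbolic saddle. Exactly one orbit leaves it
into $x>0$. We call it the \emph{matter solution}.

On this orbit $X>0$ for all $N$, by (\ref{turn}). Then $n>2A/(1+y^2)\geq u_*$ and
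$(1-x)(3-n)=xX+3f>0$. Moreover
\begin{equation}\label{Pends}
\sigma-cy_*=\tfrac12(n-u_*)y_*>0,\qquad \sigma-cy_M=-\tfrac12(3-n)y_M<0 .
\end{equation}
The first inequality prevents $y$ from falling to $y_*$. By the second, an orbit
with $y\geq y_M$ at some time could not tend to $y_M$ in the past. At all times,
therefore,
\begin{equation}\label{box}
X>0,\qquad u_*<n<3,\qquad y_*<y<y_M,\qquad \frac{1}{\omega+1}<u<u_* .
\end{equation}
For $\omega=10^4$ this gives $u/2<10^{-4}$, well below the value
$\varepsilon=0.002$ adopted in \cite{EG}.

Since $X>0$ requires $J>0$, the matter solution ends at the first zero of
\begin{equation}
J=(1-x)\Big[1-\frac{u_*}{3}-F(x)\Big],\qquad F=b^2x^\alpha(1-x)^{\beta-1}.
\end{equation}
For $b=0$ we have $x_*=1$ and $\tau>0$. Let $b\neq0$. If $\beta<1$, then $F$
rises from $0$ to $\infty$ with $F_x>0$. If $\beta\geq1$, then $F_x>0$ up to the
maximum of $F$ on $[0,1]$. The first zero of $J$ is thus simple, and $\tau>0$,
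except when
\begin{equation}\label{except}
\beta\geq1\qquad\text{and}\qquad
b^2\max_{0\leq x\leq1}x^\alpha(1-x)^{\beta-1}=1-\frac{u_*}{3}.
\end{equation}

\section{Squared sound speed with a generalized interaction term}\label{sound}

From $p=(n/3-1)\rho$ we have $v_s^2=\dot p/\dot\rho=-[n'+n(3-n)]/3n$.
Differentiating $Dn=6g+2xA$ gives
\begin{equation}\label{nprime}
Dn'=-2x(3-h+3f_x)X-4x(1-y^2)P^2 .
\end{equation}
By Result 1, $X$ and $P$ tend to zero. Hence $n'\to0$, while $n\to u_*>0$.

\medskip\noindent\textbf{Result 2.} \emph{For every finite $\omega>0$, every
admissible interaction and every expanding solution,}
\begin{equation}
v_s^2\to-1+u_*/3<-1/3 .
\end{equation}
\medskip

The return to negative values seen in \cite{EG} is thus unavoidable. Einstein
gravity escapes this conclusion because there $n\to0$.

For intermediate times we combine (\ref{nprime}) with $3-n=x(3-h)+3f$ and
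$2X=(1+y^2)n-2A$. The outcome is the exact formula
\begin{align}
3nD\,v_s^2&=X\big[6(xf_x-2f)-xn(1-y^2)\big]-S,\label{vs}\\
S&=2x\big[A(3-h)-2(1-y^2)P^2\big]+12f\big(A-\tfrac12ny^2\big).\nonumber
\end{align}
For $\omega\to\infty$ and $f=b^2x^3$ it reduces to
$v_s^2=[2b^2x^3-x(1-x)]/(2-x)^2$, in agreement with \cite{obs}.

We now show that $S>0$ on the matter solution when $\omega\geq10$. Since
$y_*<\sigma/3$ and $y_M<2\sigma/3$, Eqs.~(\ref{Pends}) and (\ref{box}) give
$-\sigma(1-n/3)<P<\sigma/2$. Hence $P^2\leq d(1+d)(1-n/4)$, and
\begin{equation}
cA\geq c\big(A-\tfrac12ny^2\big)=P^2+2d\Big(1-\frac n4\Big)
\geq\frac{3+d}{1+d}\,P^2\geq2.7P^2 .
\end{equation}
Also $u<0.2$, $y^2<0.1$ and $c>3/2$, so $3-h=(1-y^2)c-u>0.85(1-y^2)c$. Because
$0.85\times2.7>2$ and $A>0$, the square bracket in $S$ is positive. Using $n<3$
in the last term of $S$, we find
\begin{equation}\label{Sbound}
\frac{6d}{3+d}\,f<S\leq\frac{C}{\omega}.
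\end{equation}
The upper bound follows from $A=O(1/\omega)$ and $f<1$. In this section $C$ and
the $O$ symbols involve constants independent of $\omega$.

\subsection{$0<\alpha\leq2$, $\beta\geq0$, including $Q=3Hb^2\rho_D^2/\rho$}

Here $xf_x-2f=[\alpha-2-\beta x/(1-x)]f\leq0$. Both terms on the right of
(\ref{vs}) are then negative. For $\omega\geq10$ and every $b$, the matter
solution has $v_s^2<0$ at all times.

\subsection{Steeper couplings, including $Q=3Hb^2\rho_D^3/\rho^2$}

Let $\alpha>0$, $\beta<1$ and $b\neq0$, and let $x_0\in(0,1)$ be the root of
$f=1-x$. Suppose that
\begin{equation}
v_0^2\equiv\frac{xf_x-2f}{2-x}\bigg|_{x_0}
=\frac{(\alpha-2)(1-x_0)-\beta x_0}{2-x_0}>0 .
\end{equation}
On the matter solution $y^2$, $A$ and $u_*$ are $O(1/\omega)$. Up to errors
$O(1/\omega)$ we therefore have $x_*=x_0$, $\mu=3(1+v_0^2)$ and
$n=2X=6g/(2-x)$.

We can choose $0<x_1<x_2<x_0$, independent of large $\omega$, such that the square
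bracket in (\ref{vs}) is negative for $x\leq x_1$ and lies between two positive
constants for $x\geq x_2$. For the first property, note that near $x=0$ the
quantity $xf_x-2f$ is negative if $\alpha<2$ and is $O(x^2)$ otherwise. The
passage from $x_1$ to $x_2$ takes $O(1)$ e-folds.

Set $N=0$ at $x=x_2$, and put $z=x_*-x>0$ and $W=V-1$, which is positive and
bounded. Since $y-y_*\leq\sigma W/3$, Eqs.~(\ref{XJ}) and (\ref{Veq}) give
\begin{equation}\label{zeq}
z'=-xX=-\big[\mu+O(z+W/\omega)\big]z+E,\qquad
0\leq E\leq\frac{CW^2}{\omega},\qquad W'\leq-3W+Cz .
\end{equation}
For $x_2$ close to $x_0$ and large $\omega$ we have $z'\leq-2z+CW/\omega$. Then
$(z+W/C)'\leq-(z+W/C)$, so $z$ and $W$ are $O(e^{-N})$. We insert this in
(\ref{zeq}) and integrate the linear equation for $z$. As $\mu>3$, the result is
\begin{equation}
C^{-1}e^{-\mu N}-\frac{C}{\omega}e^{-2N}\leq X\leq
Ce^{-\mu N}+\frac{C}{\omega}e^{-2N}.
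\end{equation}
By (\ref{Sbound}), $\omega S$ lies between two positive constants for $N\geq0$.
Equation (\ref{vs}) then gives $v_s^2>0$ for $0\leq N<\mu^{-1}\ln\omega-C$, and
$v_s^2<0$ for $N>\mu^{-1}\ln\omega+C$.

\medskip\noindent\textbf{Result 3.} \emph{If $\alpha>0$, $\beta<1$, $b\neq0$ and
$v_0^2>0$, the number of e-folds with $v_s^2>0$ on the matter solution is}
\begin{equation}
N_+=\frac{\ln\omega}{3(1+v_0^2)}+O(1),\qquad\omega\to\infty .
\end{equation}
\emph{For $\alpha>0$, $\beta=0$, any fixed $b\neq0$ and sufficiently large
$\omega$, such a period exists if and only if $\alpha>2$.}

\section{Linear stability of interacting ghost dark energy in flat BD theory}
\label{pert}

The sign test assumes $\delta p=v_s^2\delta\rho$. We now compute $\delta p$ from
the law $\rho_D=\lambda H$ itself. The covariant model consists of (\ref{field})
together with
\begin{equation}\label{cov}
T_{\mu\nu}=(\rho+p)U_\mu U_\nu+pg_{\mu\nu},\quad
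H=\tfrac13\nabla_\mu U^\mu,\quad \rho=\rho_m+\lambda H,\quad
\nabla_\mu(\rho_mU_m^\mu U_m^\nu)=QU_m^\nu ,
\end{equation}
where $Q=3H\rho f(\lambda H/\rho)$. Dark matter has its own velocity $U_m^\mu$ and
moves on geodesics. As in the background, the pressure is fixed by
$\nabla^\mu T_{\mu\nu}=0$. No new parameter or free function enters.

For scalar perturbations we use the slices orthogonal to $U^\mu$, with lapse
$1+\psi$. This fixes the time gauge. The Euler equation gives
$\delta p=-(\rho+p)\psi$. For a mode with wave number $k>0$ define
\begin{equation}
K=\frac{k^2}{a^2H^2},\quad \varphi=\frac{\delta\Phi}{\Phi},\quad
\Pi=\frac{\delta\chi}{H},\quad \Delta=\frac{\delta\rho}{\rho},\quad
\xi=\frac{\delta x}{x},\quad
\vartheta=\frac{\nabla_\mu U_m^\mu-\nabla_\mu U^\mu}{3H},
\end{equation}
where $\chi=U^\mu\nabla_\mu\ln\Phi$. Note that
$\delta_H\equiv\delta H/H=\Delta+\xi$.

Read the dot as $U^\mu\nabla_\mu$. To first order, the Raychaudhuri equation is
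then (\ref{ray}) with $\nabla^2(\psi-\varphi)/3a^2$ added on the right. The wave
equation is (\ref{kg}) with $\nabla^2\varphi/a^2$ added. In (\ref{cons}),
$\dot\rho_m$ acquires the term $-3H\vartheta\rho_m$. The equation for $\vartheta$
is the difference of the Raychaudhuri equations of the two flows. An equation
$\dot I=O$ between scalars is linearized as $\partial_t\delta I=\delta O+\psi O$.
In this way we obtain
\begin{align}
\varphi'&=\Pi+u\psi,\label{p1}\\
\Pi'&=-K\varphi-(3+2u-h)\Pi-3u\delta_H
+\frac{3\gamma}{\kappa}\big[\Delta+n\psi-(4-n)\varphi\big]+(u'-hu)\psi,\label{p2}\\
\Delta'&=-3\Delta-n\xi,\label{p3}\\
\xi'&=(n-3-3f_x)\xi+\frac3x\big[g\psi-f\Delta+(1-x)\vartheta\big],\label{p4}\\
\vartheta'&=-(2-h)\vartheta+\tfrac13K\psi,\label{p5}\\
\delta_H'&=(h+u-2)\delta_H+\big(1-\tfrac23\omega u\big)\Pi-h\psi
-\tfrac13K(\psi-\varphi)\nonumber\\
&\quad-\frac{\gamma}{\kappa}
\big[(\omega+3)\Delta-\omega n\psi-(3-2\omega+\omega n)\varphi\big].\label{p6}
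\end{align}
Equation (\ref{p6}) must equal the sum of (\ref{p3}) and (\ref{p4}). Using
$3g/x+h=n/x$ and $\omega\gamma/\kappa=(1-y^2)/2$, this condition becomes
\begin{equation}\label{lapse}
\Big(\frac{nD}{2x}+\frac K3\Big)\psi=\frac K3\varphi+\ell .
\end{equation}
Here $\ell$ is the right side of (\ref{p6}) minus those of (\ref{p3}) and
(\ref{p4}), taken at $\psi=K=0$. It is a linear form in
$Y=(\varphi,\Pi,\Delta,\xi,\vartheta)$ whose coefficients do not depend on $k$.

Equation (\ref{lapse}) replaces $\delta p=v_s^2\delta\rho$. The two terms in its
bracket have the same sign when $n>0$, so it stays regular when $w_D$ crosses
$-1$. Physically, $p=-\lambda H-(\lambda\dot H+Q)/3H$ contains $\dot H$. On small
scales its gradient adds to the inertia of the fluid, and does not drive a
runaway.

Fix a background solution and a time $N_0$ such that $n>0$ for $N\geq N_0$. On the
matter solution any $N_0$ will do, by (\ref{box}). On any other solution a large
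$N_0$ will do, by Result 1. All background coefficients in
(\ref{p1})--(\ref{lapse}) converge as $N\to\infty$, and $nD/2x$ is bounded away
from zero. In this section constants may depend on the background and on $N_0$,
but never on $k$. Since the coefficients are real, we may take $Y$ real. We use
the energy norm
\begin{equation}
\|Y\|^2=\Xi^2+\varphi^2+\Pi^2+\Delta^2+\xi^2+\vartheta^2,\qquad
\Xi=\sqrt K\varphi .
\end{equation}
From (\ref{lapse}),
\begin{equation}\label{psibound}
|\psi-\varphi|\leq\frac{C\|Y\|}{1+K},\qquad
|\psi|\leq\frac{C\|Y\|}{\sqrt{1+K}} .
\end{equation}

Now replace $\vartheta$ by $\eta=\delta_H+\vartheta+\Pi/3$, which gives an
equivalent norm. The terms containing $K$ cancel in $\eta'$, and we have
\begin{align}
\eta'&=-(2-h)\eta-{\cal G}\Delta+\tfrac23\big[1-(\omega+1)u\big]\Pi
+O(|\psi|+|\varphi|),\qquad {\cal G}=\frac{(\omega+2)\gamma}{\kappa},\label{eta}\\
\Xi'&=\sqrt K\,\Pi-(1-h-u)\Xi+u\sqrt K(\psi-\varphi).\label{Xi}
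\end{align}
The only terms not bounded by $C\|Y\|$ are now $\sqrt K\,\Pi$ in $\Xi'$ and
$-\sqrt K\,\Xi$ in $\Pi'$. They cancel in $(\Xi^2+\Pi^2)'$. Gronwall's inequality
gives
\begin{equation}\label{gron}
\|Y(N_b)\|\leq Ce^{C(N_b-N_a)}\|Y(N_a)\|,\qquad N_0\leq N_a\leq N_b .
\end{equation}
The growth rate is thus bounded independently of $k$, and there is no gradient
instability.

To prove decay we assume $\omega>6/5$ and $\tau>0$. In the next two subsections
$u$ stands for $u_*\in(0,1)$. The symbol $\simeq$ means equality up to terms
bounded by $\epsilon\|Y\|$, where $\epsilon$ can be made as small as we wish by
the choice of $N_1$, $K_1$ and $K_0$.

\subsection{Sub-horizon modes ($N\geq N_1$, $K\geq K_1\gg1$)}

Here $\varphi\simeq\psi\simeq0$ and $\varphi'\simeq\Pi$. Put
$\varrho=(1-x_*)/x_*\geq0$. The condition $J(x_*)=0$ gives
$3f(x_*)/x_*=\varrho(3-u)$. Define
\begin{equation}
Z=\Big(-\Delta,\ \ \xi+\varrho\varphi,\ \
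\eta-\tfrac23[1-(\omega+1)u]\varphi\Big)^T .
\end{equation}
The multiples of $\varphi$ remove $\Pi$ from (\ref{p4}) and (\ref{eta}). Together
with (\ref{p3}), these equations become
\begin{equation}
Z'\simeq MZ,\qquad
M=\begin{pmatrix}-3&u&0\\ \varrho(6-u)&-3(\tau+\varrho)&3\varrho\\
{\cal G}_*&0&-(2-u)\end{pmatrix}.
\end{equation}
At the attractor (\ref{kg}) gives $\gamma/\kappa=u/(4-u)$, and (\ref{ustar}) gives
$\omega u=6(2-u)/(6-u)$. Hence
\begin{equation}
0<{\cal G}_*=\frac{12+6u-2u^2}{(4-u)(6-u)}<\frac{16}{15}.
\end{equation}
The off-diagonal entries of $M$ are non-negative. For the positive vector
${\bf v}=(7u/20,\,1,\,2u/5)^T$ one finds
\begin{equation}
(M{\bf v})_1=-\frac{u}{20},\qquad (M{\bf v})_2\leq-3\tau-\frac{\varrho}{20},\qquad
(M{\bf v})_3\leq-\frac{2u}{75}.
\end{equation}
By Gershgorin's theorem, applied to
${\rm diag}({\bf v})^{-1}M\,{\rm diag}({\bf v})$, all eigenvalues of $M$ have
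negative real part. There is thus a positive definite matrix $\Sigma$ with
$M^T\Sigma+\Sigma M=-{\bf 1}$.

The scalar wave obeys
\begin{equation}
\Xi'\simeq\sqrt K\,\Pi-(1-2u)\Xi,\qquad
\Pi'\simeq-\sqrt K\,\Xi-(3+u)\Pi+O(|Z|).
\end{equation}
Consider
\begin{equation}
{\cal E}=\Xi^2+\Pi^2+(2+3u)\varphi\Pi+C_1Z^T\Sigma Z,
\end{equation}
which is equivalent to $\|Y\|^2$ for large $K_1$. Since
$(\varphi\Pi)'=\Pi^2-\Xi^2+O(\epsilon\|Y\|^2)$,
\begin{equation}
{\cal E}'\leq-(4-u)(\Xi^2+\Pi^2)+C|\Pi||Z|-C_1|Z|^2+O(\epsilon\|Y\|^2).
\end{equation}
We first choose $C_1$ large and then $\epsilon$ small. This gives
${\cal E}'\leq-2\Gamma_1{\cal E}$, with $\Gamma_1>0$ independent of $k$.

\subsection{Super-horizon modes ($N\geq N_1$, $K\leq K_0\ll1$)}

Here $Y'\simeq M_0Y$, where $M_0$ is the constant matrix obtained by setting $K=0$
and evaluating the coefficients at the attractor. We find its five eigenvalues from
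a chain of invariant subspaces.

First, (\ref{p5}) gives the eigenvalue $-(2-u)$. On $\vartheta=0$ the system is the
linearization of (\ref{ray})--(\ref{cons}), without the constraint (\ref{fried}).
Let ${\cal C}=\rho/(3\Phi H^2)-\gamma$, so that $H^2{\cal C}$ is the difference of
the two sides of (\ref{fried}). Equations (\ref{ray})--(\ref{cons}) imply
\begin{equation}\label{curv}
(H^2{\cal C})^{\textstyle\cdot}=-2H\,(H^2{\cal C}).
\end{equation}
Thus $\delta{\cal C}$ gives the eigenvalue $-2(1-u)$.

On $\vartheta=\delta{\cal C}=0$, the pair $(\delta x,\delta y)$ obeys the linearized
planar system, with eigenvalues $-\mu$ and $-3$. The perturbation of the time
variable drops out here, because $x$ and $y$ are constant on the attractor. If
$\delta x$ and $\delta y$ vanish too, (\ref{p3}) gives the last eigenvalue, $-3$.
The five quantities $\vartheta,\delta{\cal C},\delta x,\delta y,\Delta$ determine
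$Y$, since $-2\sigma\delta y=\Pi-u\delta_H$ and
$\delta{\cal C}=\gamma(\Delta-\varphi-2\delta_H)-\delta\gamma$.

All eigenvalues of $M_0$ are negative. A quadratic Lyapunov function for $M_0$
therefore gives exponential decay for small $\epsilon$, again with constants
independent of $k$.

\subsection{All scales}

For large $N_1$ and $N\geq N_1$ we have $K'/K=-2(1-h)\leq-(1-u_*)$. Each mode
crosses the range $K_0\leq K\leq K_1$ at most once, in at most
$\ln(K_1/K_0)/(1-u_*)$ e-folds. By (\ref{gron}), this crossing and the interval
$[N_0,N_1]$ increase $\|Y\|$ by at most a factor independent of $k$. At all other
times one of the two decay estimates applies. This proves our main result.

\medskip\noindent\textbf{Result 4.} \emph{Let $\omega>6/5$ and let $f$ be
admissible. Consider an expanding solution with $\rho+p>0$ for $a\geq a_0$, which
tends to a non-degenerate attractor. There are constants $C,\Gamma>0$ such that
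every scalar perturbation of the model (\ref{cov}) satisfies}
\begin{equation}\label{main}
\|Y_k(a)\|\leq C\,(a/a_0)^{-\Gamma}\,\|Y_k(a_0)\|
\qquad\text{for all }k>0\text{ and }a\geq a_0 .
\end{equation}
\emph{For the couplings (\ref{family}) this applies to the matter solution, with
any $a_0>0$, for all $\alpha>0$, all real $\beta$ and all $b$, apart from the
single value of $b^2$ in (\ref{except}).}
\medskip

The bound on $\omega$ is sharp. In the limit $k\to0$, Eq.~(\ref{curv}) gives
$\delta{\cal C}\propto(aH)^{-2}$, which contradicts (\ref{main}) if $u_*\geq1$.
The constant $C$ allows for a finite amount of growth, such as gravitational
clustering before the acceleration begins. When $x_*=1$, the estimate controls
$\delta\rho_m/\rho$ rather than $\delta\rho_m/\rho_m$.

The remaining perturbations are also controlled. The lapse, and with it
$\delta p/\rho$, decays by (\ref{psibound}). For the comoving curvature
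perturbation $\zeta$, the momentum constraint reads
\begin{equation}
\zeta'=\psi-\tfrac12\big\{\Pi+[(\omega+1)u-1]\varphi\big\}.
\end{equation}
Hence $\zeta$ tends to a constant. The shear in units of $H$, which is proportional
to $\delta_H+\psi-\zeta'$, decays.

Vector and tensor modes do not perturb $H$ or $Q$ at first order. The rotational
velocities of the total fluid and of dark matter scale as $1/[a^4(\rho+p)]$ and
$1/a$. The vector metric perturbation scales as $1/(a^2\Phi)$. All three decay. A
tensor amplitude $\Theta$ obeys $\Theta''+(3+u-h)\Theta'+K\Theta=0$, so
\begin{equation}
(\Theta'^2+K\Theta^2)'=-2(3+u-h)\Theta'^2-2(1-h)K\Theta^2 .
\end{equation}
By (\ref{limit}), this energy also decays exponentially, uniformly in $k$.

\section{The statefinder limit}\label{sf}

The statefinder pair \cite{sahni} is $r=\dddot a/(aH^3)$ and
$s=(r-1)/[3(q-1/2)]$. In our variables $r=(1-h)(1-2h)-h'$. Equations (\ref{heq})
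and (\ref{yeq}) give $h'=(1-y^2)(n'/2-2P^2)$, which tends to zero. For
$\omega>6/5$ every trajectory therefore ends at
\begin{equation}
\{r_*,s_*\}=\Big\{(1-u_*)(1-2u_*),\ \tfrac23u_*\Big\}
=\Big\{1-\frac{6}{\omega},\ \frac{4}{3\omega}\Big\}+O(\omega^{-2}).
\end{equation}
This point lies in the region $r<1$, $s>0$, and is the same for all admissible
interactions. Different couplings can be told apart only by the path along which
it is approached. Its distance from the $\Lambda$CDM point $\{1,0\}$ depends on
$\omega$ alone.

\section{Conclusion}\label{sum}

We studied non-linearly interacting GDE in flat BD cosmology with the scalar field
equation imposed. For all admissible interactions the universe approaches a power
law expansion with exponent $1/u_*$, and $v_s^2$ approaches $-1+u_*/3$. A period of
positive $v_s^2$ is therefore always temporary. For $\beta=0$ and large $\omega$ it
occurs on the matter solution exactly when $\alpha>2$, and its length grows as
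$\ln\omega$. This accounts for the difference between the two examples of
\cite{EG}.

Such a period is not needed for stability. When $\rho_D=\lambda H$ holds locally,
the pressure perturbation follows from (\ref{lapse}), and the perturbations obey the
uniform decay estimate (\ref{main}). This includes the coupling
$Q=3Hb^2\rho_D^2/\rho$ and the non-interacting model, both of which fail the sign
test at all times.

The stability result is linear, and it refers to the covariant form (\ref{cov}).
Other extensions of the same background may behave differently. In (\ref{cov}) the
pressure solves an elliptic equation in the rest frame of the fluid, as in
incompressible flow, so the model should be regarded as an effective description.
As in \cite{EG}, radiation and baryons were left out. They must be included before
the growth of structure is compared with observations.

\end{document}
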